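# Ergodicity of Multi-Server Queues with Losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the question of ergodicity for the loss system $GI/GI/s/0$ with arbitrary distributions of positive interarrival and service times. Let $N$ be the number of interarrival times needed to cover one service time, and let $d$ be the greatest common divisor of its possible values. A stationary distribution exists if and only if $\mathbf EN<\infty$. Given this, the trajectories couple and converge in total variation if and only if $d\le s$. The classical sufficient condition of Borovkov requires that $N$ itself can be at most $s$. For $d>s$ we find all stationary distributions. We also show that a single waiting place removes the obstruction, provided the service time distribution has a finite mean and an absolutely continuous component.

**Keywords:** loss system, multi-server queue, ergodicity, coupling, renovating events, finite waiting room.

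## 1. Introduction

The ergodic theorem for Erlang's loss system goes back to Sevast'yanov [18]. If the input is Poisson and the mean service time is finite, then the system approaches the same steady state from every initial condition. For renewal input this is not always so, and we determine exactly when it is.

There are $s\ge1$ identical servers and no waiting room. Customer $n\in\mathbf Z$ arrives at time $T_n$, where $T_0=0$, and requests a service time $\sigma_n$. Put $\tau_n=T_{n+1}-T_n$. The sequences $\{\tau_n\}$ and $\{\sigma_n\}$ are i.i.d., independent of each other, and strictly positive. Their distributions are $F$ and $B$, and $\tau$, $\sigma$ denote independent generic elements. A customer who finds all servers busy is lost. A server that finishes at the instant of an arrival may take that arrival.

Let $W_n=(W_{n1},\ldots,W_{ns})$ be the residual service times seen by customer $n$, in increasing order. This Markov chain satisfies

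$$
W_{n+1}=R\bigl(W_n+e_1\sigma_n\mathbf I\{W_{n1}=0\}-\mathbf 1\tau_n\bigr)^+,\tag{1}
$$

where $R$ sorts the coordinates, $e_1=(1,0,\ldots,0)$ and $\mathbf 1=(1,\ldots,1)$. We write $W_n^{m,w}$ for the trajectory with $W_m=w$. A *stationary solution* is a solution of (1) of the form $W_n=\Phi(\{\sigma_{n+j},\tau_{n+j}\}_{j\in\mathbf Z})$ with $\Phi$ measurable. Thus it lives on the probability space of the input.

The recursion (1) is neither monotone nor continuous, so Loynes' construction does not apply. Borovkov ([4], [5, Chapter 7]) proved convergence to a stationary regime when $\mathbf E\sigma<\infty$ and

$$
\mathbf P\{\sigma\le s\tau\}>0.\tag{2}
$$

For stationary ergodic input, solutions on an extension of the probability space were constructed by Lisek [10] and Neveu [17] for one server, and by Flipo [7] for several; see also [1, Section 2.6]. We know [7] only through the account in [15]. More recently, Moyal [15, 16] gave sufficient conditions for existence and uniqueness of a stationary solution on the original space. His explicit conditions for independent input imply (2). The perfect sampling method of Blanchet and Dong [3] also relies on periods in which the infinite-server queue has fewer than $s$ customers.

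When (2) fails, every service outlasts $s$ further arrivals and there are no such periods. Some restriction is then unavoidable, since $D/D/s/0$ is periodic; compare [11]. To our knowledge, no criterion has been available for $s\ge2$.

The answer is expressed through the random variables

$$
N_n=\min\{k\ge1:\ \tau_n+\cdots+\tau_{n+k-1}\ge\sigma_n\}.
$$

If customer $n$ is accepted, then its server is next available to customer $n+N_n$. The $N_n$ are identically distributed and, in general, dependent. Put $N=N_0$ and

$$
d=\gcd\{k:\ \mathbf P\{N=k\}>0\}.
$$

Condition (2) is equivalent to $\mathbf P\{N\le s\}>0$, so it says that the *smallest* possible value of $N$ is at most $s$. We show that the smallest value has to be replaced by the greatest common divisor. There are two cases:

(a) the aperiodic case, when $d\le s$;

(b) the periodic case, when $d>s$.

**Theorem 1.** *Let $\mathbf EN<\infty$. The following are equivalent:*

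*(i) $d\le s$;*

*(ii) the recursion (1) has a stationary solution;*

*(iii) there is a stationary solution $\{W_n^*\}$ such that, with probability one, for every $w$ we have $W_n^{0,w}=W_n^*$ for all large $n$ and $W_0^{-m,w}=W_0^*$ for all large $m$;*

*(iv) the distribution of $W_n^{0,w}$ converges in total variation to a limit that does not depend on $w$;*

*(v) the distribution of $W_n^{0,0}$ converges weakly.*

*Under these conditions, the stationary solution and the stationary distribution are unique.*

The implication (i)$\Rightarrow$(iii) is proved in Section 4 and the converse assertions in Section 5. For $s=1$, condition (i) is the usual aperiodicity condition of renewal theory, and we claim no novelty in that case.

In the periodic case we prove the following. Write $\mathbf Z_d$ for the integers modulo $d$.

**Theorem 2.** *Let $\mathbf EN<\infty$ and $d>s$. There are mutually singular distributions $\pi_C$, indexed by the $s$-element subsets $C$ of $\mathbf Z_d$, with the following properties.*

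*(i) For every initial distribution there are weights $p_C$ such that, for each $r$, the distribution of $W_{nd+r}$ converges in total variation to $\sum_Cp_C\pi_{C-r}$.*

*(ii) The stationary distributions are exactly the mixtures $\sum_Cp_C\pi_C$ with $p_C=p_{C-1}$ for all $C$.*

*(iii) For every initial state, the fraction of lost customers converges a.s. to $1-s/\mathbf EN$.*

**Corollary 1.** *A stationary distribution exists if and only if $\mathbf EN<\infty$. It is then unique if and only if $s=1$ or $d\le s+1$. For $d>s$, the number of extremal stationary distributions is*

$$
\frac1d\sum_{j\mid\gcd(d,s)}\varphi(j)\binom{d/j}{s/j},
$$

*where $\varphi$ is Euler's function. Whenever $\mathbf EN<\infty$, the long-run fraction of lost customers does not depend on the initial state.*

The condition $\mathbf EN<\infty$ follows from $\mathbf E\sigma<\infty$, and is equivalent to it if $\mathbf E\tau<\infty$. Simple sufficient conditions for $d=1$ are collected in the next result.

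**Corollary 2.** *We have $d=1$ in each of the following cases:*

*(i) $\mathbf P\{\lceil\sigma/\tau\rceil\ne\lceil\sigma/\tau'\rceil\}>0$, where $\tau'$ is an independent copy of $\tau$;*

*(ii) $\tau$ is unbounded or is not bounded away from zero;*

*(iii) $\tau$ is not constant and $\sigma$ is unbounded.*

For example, let $\sigma\equiv100$ and let $\tau$ take the two values $1$ and $1.02$. Then (2) holds only for $s\ge99$, whereas Theorem 1 gives coupling for every $s$. On the other hand, densities do not guarantee uniqueness. If $\tau$ is uniform on $[1,1.01]$ and $\sigma$ is uniform on $[3.5,3.6]$, then $N\equiv4$, and the two-server system has two extremal stationary distributions.

Now let there be $K$ waiting places, served in order of arrival. The state is $Z_n=(W_n,Q_n)$, where $Q_n$ is the number of waiting customers seen by customer $n$. The regenerative treatments of this model known to us use conditions of the same type as (2), such as $\mathbf P\{\sigma<\tau\}>0$; see [14].

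**Theorem 3.** *Let $1\le K<\infty$ and $\mathbf E\sigma<\infty$, and let $B$ have a non-zero absolutely continuous component. Then, for every $s$ and every $F$, the chain $Z_n$ has a unique stationary distribution and converges to it in total variation from every initial state.*

Our proof of Theorem 1 uses Borovkov's method of renovating events [6]. The new element is the event itself. We construct a finite pattern of input which drives all servers, whatever their initial phases, to accept the same $s$ consecutive customers. The system need not become less than full along the way.

Section 2 reduces the recursion to a rule on integers and describes the patterns of input at our disposal. Section 3 solves a deterministic synchronization problem, and Section 4 derives the coupling from it. The periodic case is treated in Section 5 and the finite waiting room in Section 6. Section 7 indicates what is not covered.

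## 2. Preliminaries

**2.1. Reduction to release indices.** The *release index* of the $i$th coordinate of $W_n$ is

$$
\min\{j\ge n:\ T_j-T_n\ge W_{ni}\},
$$

that is, the first customer whom this server could take. By (1), the collection of the $s$ release indices evolves as follows.

**Rule R.** If no index equals $n$, then customer $n$ is lost and nothing changes. Otherwise customer $n$ is accepted, one of the indices equal to $n$ is replaced by $n+N_n$, and the other indices equal to $n$ are replaced by $n+1$.

If two trajectories accept the same customers from time $m$ on, then they coincide as soon as the customers present at time $m$ have left both systems.

**2.2. The moment condition.** The renewal function satisfies

$$
V(x)\equiv\sum_{k\ge0}\mathbf P\{T_k\le x\}\le\text{const}\cdot(1+x).\tag{3}
$$

Since $\mathbf EN\le\mathbf EV(\sigma)$, finiteness of $\mathbf E\sigma$ implies that of $\mathbf EN$. If $\mathbf E\tau<\infty$, the converse follows from Wald's identity.

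Put $Y_n=\sup_{j<n}(\sigma_j-(T_n-T_j))^+$. Then

$$
W^{m,w}_{ns}\le Y_n\quad\text{whenever }T_n-T_m\ge w_s.\tag{4}
$$

**Lemma 1.** *If $\mathbf EN<\infty$, then $Y_n<\infty$ a.s. If $\mathbf EN=\infty$, then there is no stationary distribution.*

*Proof.* The $j$th term in $Y_n$ is positive if and only if $N_j>n-j$. So the first assertion follows from the Borel–Cantelli lemma.

Start the chain from a stationary distribution and put $p=\mathbf P\{W_{01}=0\}$. We have $p>0$, for otherwise no customer would ever be accepted although the initial services end. The acceptance of customer $j$ is independent of $N_j$. Counting the customers in service at time $T_n$, we get $p\sum_{k=1}^n\mathbf P\{N>k\}\le s$ for all $n$. Hence $\mathbf EN<\infty$. ∎

**2.3. Rigid and non-rigid inputs.** Call the input *rigid* if $\lceil\sigma/\tau\rceil=\lceil\sigma/\tau'\rceil$ a.s. In that case there is a measurable function $\kappa$ with

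$$
(\kappa(\sigma)-1)\tau<\sigma\le\kappa(\sigma)\tau\quad\text{a.s.}\tag{5}
$$

Averaging (5) over consecutive interarrival times gives $N_n=\kappa(\sigma_n)$ a.s. So, for a rigid input, the $N_n$ are i.i.d.

For a non-rigid input, two interarrival values and one service value will suffice. The next lemma takes care of possible ties.

**Lemma 2.** *Let the input be non-rigid. There are $0<a<b$ and $x>0$ with $\lceil x/b\rceil<\lceil x/a\rceil$, sets $I_a,I_b\subset[a/2,\infty)$ of positive $F$-measure, and a set $I_x$ of positive $B$-measure, with the following property. For all $i,j\ge0$, a sum of $i$ numbers from $I_a$ and $j$ numbers from $I_b$ is at least a given number from $I_x$ if and only if $ia+jb\ge x$.*

*Proof.* The triples $(a,b,x)$ with $\lceil x/b\rceil<\lceil x/a\rceil$ form a set of positive $F\times F\times B$-measure. Call a triple exceptional if some equality $ia+jb=x$ with integers $i,j\ge0$ involves, with a non-zero coefficient, one of $a,b,x$ that is not an atom of its distribution. By Fubini's theorem the exceptional triples form a null set. Choose a non-exceptional triple whose entries lie in the respective supports.

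For each of $a,b,x$, let the corresponding set be that single point if it is an atom, and its $\varepsilon$-neighbourhood otherwise. Let $\varepsilon<\min(a/2,x)$. If $i+j\ge4x/a$, both inequalities in the assertion hold. Finitely many pairs $(i,j)$ remain. Those with $ia+jb\ne x$ are covered by taking $\varepsilon$ small, and those with $ia+jb=x$ involve atoms only. ∎

**2.4. Feasible sequences.** Put $\delta=a/2$ for a non-rigid input. For a rigid input, fix any $\delta>0$ with $\mathbf P\{\tau\ge\delta\}>0$. Call a finite sequence $k_0,\ldots,k_L$ *feasible* if

$$
\mathbf P\{N_n=k_n\text{ and }\tau_n\ge\delta\text{ for }0\le n\le L\}>0.\tag{6}
$$

For a rigid input, every finite sequence of possible values of $N$ is feasible.

**Lemma 3.** *Let the input be non-rigid. Then one of the following holds.*

*(a) Every finite sequence of ones is feasible.*

*(b) For some $k\ge3$, every finite sequence of terms $k$ and $k-1$ is feasible, provided the terms $k-1$ are at least $2k$ places apart.*

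*(c) For some $k\ge2$, every finite sequence of terms $k$ and $k+1$ is feasible, provided the terms $k+1$ are at least $2k$ places apart and the $i$th of them has an index congruent to $i$ modulo $k$.*

*In particular, $d=1$.*

*Proof.* By Lemma 2, it suffices to produce the required values of $N_n$ when all service times equal $x$ and each $\tau_n$ equals $a$ or $b$.

If $b\ge x$, take $\tau_n\equiv b$. This gives (a).

Let $b<x$ and $q=\lceil x/a\rceil$, so that $(q-1)a<x\le(q-1)b$. Let $h$ be the least integer with $(q-1-h)a+hb\ge x$. Then $1\le h\le q-1$.

Suppose $h\ge2$ and put $k=q$. For each $n$ at which the value $k-1$ is required, set $h$ of the times $\tau_n,\ldots,\tau_{n+k-2}$ equal to $b$, including the first and the last. Set all other times equal to $a$. Each of these windows has sum at least $x$. Any other window of at most $k-1$ consecutive terms contains at most $h-1$ terms $b$, so its sum is less than $x$. Any $k$ consecutive terms have sum at least $ka\ge x$. This gives (b).

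Suppose $h=1$ and put $k=1+\lceil(x-b)/a\rceil$. Then

$$
(k-2)a+b<x\le(k-1)a+b.
$$

Since $h=1$, we have $k\le q-1$, and hence $ka<x$. Put $b$ at positions $0=p_0<p_1<\cdots$ with gaps $k$ or $k+1$, and put $a$ elsewhere. Any $k-1$ consecutive terms have sum less than $x$. Any $k$ consecutive terms that include a $b$ have sum at least $x$. Therefore $N_n=k$, except when $n=p_j+1$ and $p_{j+1}=p_j+k+1$, in which case $N_n=k+1$. Each long gap shifts all later positions $p_j$ by one modulo $k$. So the $i$th exceptional index is congruent to $i$, and (c) follows. ∎

*Proof of Corollary 2.* Case (i) is Lemma 3. Suppose $d>1$. Then the input is rigid and $\kappa(\sigma)\ge2$ a.s. Let $t_-$ and $t_+$ be the essential infimum and supremum of $\tau$. By (5),

$$
(\kappa(\sigma)-1)t_+\le\sigma\le\kappa(\sigma)t_-\quad\text{a.s.}
$$

Hence $t_->0$ and $t_+<\infty$. If $t_-<t_+$, then $\kappa(\sigma)\le t_+/(t_+-t_-)$, so $\sigma$ is bounded. ∎

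## 3. The aperiodic case: synchronization on a circle

This section is deterministic. We fix $k\ge1$ and study Rule R when $N_n=k$ apart from isolated exceptions.

**3.1. Positions and moves.** Let $k>s$, and let $U$ be an $s$-element subset of $\mathbf Z_k$. A trajectory is *in position $U$* at time $n$ if its release indices are the $s$ integers in $[n,n+k)$ whose residues belong to $U$. By Rule R, the position does not change as long as $N_n=k$.

**Lemma 4.** *Suppose all release indices at time $0$ are at most $r$, and $N_n=k$ for $n\ge0$. If $k\le s$, then no customer $n\ge r$ is lost. If $k>s$, then the trajectory is in some position at time $r+s$.*

*Proof.* Let a customer $n\ge r$ be lost. The initial services have ended, so the release indices are $j+k$ for $s$ distinct customers $j<n$. These are $s$ distinct integers in $(n,n+k)$. Hence $k>s$, and the trajectory is in a position at time $n$.

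If $k>s$, then one of the customers $r,\ldots,r+s$ is lost, since otherwise all $s+1$ would be in service together. ∎

Regard the points of $U$ as tokens on the circle $\mathbf Z_k$. For $u,g\in\mathbf Z_k$, define the *move* $M_{u,g}$ as follows. If the site $u$ is vacant, nothing happens. Otherwise the token is removed from $u$ and placed at the first vacant site among $u+g,\ u+g+1,\ldots$. This is the familiar parking rule of [9].

**Lemma 5.** *Let a trajectory be in position $U$ at time $n$. Let $N_n=\ell$, and let $N_j=k$ for $n<j<n+\ell+k$. Then at time $n+\ell+k$ the trajectory is in position $M_{n,\ell}U$, with $n$ and $\ell$ taken modulo $k$.*

*Proof.* If the residue of $n$ is not in $U$, then customer $n$ is lost and $N_n$ plays no role. Otherwise $s-1$ indices continue to run through the residues $U\setminus\{n\}$, and there is one extra index $n+\ell$.

Suppose the extra index and one of the others both equal the current time. Rule R increases one of them by $k$ and the other by $1$, and we may regard the latter as the extra index. So the extra index advances to the first integer, not less than $n+\ell$, whose residue is outside $U\setminus\{n\}$. This integer is at most $n+\ell+s-1$. From that time on the trajectory is in the stated position. ∎

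**3.2. Two synchronizing sequences of moves.** We label the sites $1,\ldots,k$.

**Lemma 6.** *Let $s<k$. The moves $M_{1,1},M_{2,1},\ldots,M_{k-s,1}$, applied in this order, take every $s$-element set to $\{k-s+1,\ldots,k\}$.*

*Proof.* Suppose that all tokens lie in $\{u,\ldots,k\}$ before the move $M_{u,1}$, where $u\le k-s$. The set $\{u+1,\ldots,k\}$ has at least $s$ sites. So a token removed from $u$ finds a vacancy there, and induction completes the proof. ∎

The next lemma is where the condition $d\le s$ enters.

**Lemma 7.** *Let $d\le s<k$, let $d$ divide $k$, and let $G\subset\mathbf Z_k$ generate the subgroup $d\mathbf Z_k$. Then some finite sequence of moves $M_{u,g}$ with $g\in G$ takes every $s$-element set to $\{1,\ldots,s\}$.*

*Proof.* Put $J_m=\{1,\ldots,m\}$ for $d\le m\le s$. Each $J_m$ meets every coset of $d\mathbf Z_k$. Since the group is finite, $J_m$ can be reached from every site by steps from $G$.

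Suppose a given coset contains a token outside $J_m$. Among such tokens choose one that needs the fewest steps to reach $J_m$. The intermediate sites of its shortest path lie in the same coset, are outside $J_m$, and are closer to $J_m$. They are therefore vacant. So, by moves at sites outside $J_m$, we can carry the token to a site $z\in J_m$ of that coset. It then takes the first vacancy among $z,z+1,\ldots$. Call this operation a *throw* from the coset. Moves at sites outside $J_m$ never vacate a site of $J_m$.

First let $m=d$, and suppose $J_d$ has a vacancy. Since $s\ge d$, some token lies outside $J_d$, and we throw it. If this fills no vacancy of $J_d$, then the token has run past the site $d$, so that the site $d+1$ is now occupied. In that case, make a throw from the coset of $d+1$. The only site of $J_d$ in this coset is $1$, so this throw fills a vacancy of $J_d$. Repeating the procedure, we fill $J_d$.

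Next let $d<m\le s$, and suppose $J_{m-1}$ is full and the site $m$ is vacant. Some token lies outside $J_m$, and throwing it fills the site $m$.

So far the moves depend on the set. Fix $m$, and list the finitely many sets present at this stage. Apply the moves that fill $J_m$ for the first set. Then apply the moves that fill $J_m$ for the current image of the second set, and so on. All these moves are made at sites outside $J_m$, so no earlier progress is undone. At the end $J_m$ is full for every set. Doing this for $m=d,\ldots,s$ in turn proves the lemma. ∎

## 4. The aperiodic case: coupling

**Theorem 4.** *Let $d\le s$. For every $y>0$ there are an integer $L$ and an event $E$ of positive probability, determined by $\{\sigma_n,\tau_n\}_{n\ge0}$, on which $W_L^{0,w}$ takes the same value for all $w$ with $w_s\le y$.*

*Proof.* Put $r=\lceil y/\delta\rceil$. The event $E$ will be the event in (6) for a suitable feasible sequence of length greater than $r$. On $E$, all release indices at time $0$ are at most $r$.

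For a rigid input, let $k$ be any possible value of $N$. For a non-rigid input, let $k=1$ in case (a) of Lemma 3, and let $k$ be the number given there in cases (b) and (c). In all cases the constant sequences $k,\ldots,k$ are feasible.

If $k\le s$, take a constant sequence. By Lemma 4, all the trajectories accept every customer from $r$ on. Hence they coincide at time $r+k$.

Let $k>s$. Begin the sequence with $r+s$ terms equal to $k$. By Lemma 4, each trajectory is then in some position. Continue with terms equal to $k$, inserting isolated other terms far apart from one another. By Lemma 5, a term $\ell$ inserted at an index congruent to $u$ applies the same move $M_{u,\ell}$ to all the trajectories. The available moves are as follows.

- For a rigid input, $u$ is arbitrary and $\ell$ is any possible value of $N$. The residues of these values generate $d\mathbf Z_k$, so Lemma 7 applies.
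- In case (b) of Lemma 3, $u$ is arbitrary and $\ell\equiv-1$. Lemma 7 applies with $d=1$.
- In case (c) of Lemma 3, we can perform $M_{1,1},M_{2,1},\ldots$ in this order, so Lemma 6 applies.

In each case a feasible sequence brings all the trajectories to one position. Append $k$ further terms equal to $k$. During these steps the trajectories accept the same customers, and all the earlier customers leave. So the trajectories coincide at the end. ∎

*Proof of (i)$\Rightarrow$(iii) in Theorem 1.* By Lemma 1, we can choose $y>0$ with $\mathbf P\{Y_0\le y\}>0$. Take $L$ and $E$ from Theorem 4. Let $E_n$ be the event $E$ for the input shifted by $n$, and put

$$
A_n=\{Y_n\le y\}\cap E_n.
$$

The two events on the right are independent, so $\mathbf P\{A_n\}>0$. By the ergodic theorem, a.s. $A_n$ occurs for infinitely many positive $n$ and infinitely many negative $n$. By (4), on $A_n$,

$$
W^{m,w}_{n+L}=W^{n,0}_{n+L}\quad\text{for all }m,w\text{ with }T_n-T_m\ge w_s.\tag{7}
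$$

Apply (7) with a sufficiently negative $n$. It shows that, for every $j$ and $w$, the sequence $W_j^{m,w}$ is eventually constant as $m\to-\infty$, and that its limit $W_j^*$ does not depend on $w$. The sequence $\{W_j^*\}$ is a stationary solution, and $W_j^*$ is a function of the input with indices less than $j$.

By (7) again, $W^*_{n+L}=W^{n,0}_{n+L}$ on $A_n$. Taking $n$ large and positive, we conclude that $W_j^{0,w}=W_j^*$ for all large $j$. This proves (iii). ∎

Clearly (iii) implies (ii). It implies (iv) by the coupling inequality, and (iv) implies (v) and the uniqueness of the stationary distribution. If $\{W_n'\}$ is another stationary solution, then $\mathbf P\{W_n'\ne W_n^*\}$ does not depend on $n$ and tends to zero by (iii). So the stationary solution is unique too.

## 5. The periodic case: stationary regimes

Throughout this section $\mathbf EN<\infty$ and $d>s$, except in the proof of Corollary 1. By Lemma 3 the input is rigid. So the $N_n=\kappa(\sigma_n)$ are i.i.d. multiples of $d$.

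**5.1. One path in each residue class.** The *orbit* of $n$ is the sequence obtained from $n$ by iterating the map $j\mapsto j+N_j$. It stays in the residue class of $n$ modulo $d$. The following fact is known from the study of this random map; see Baccelli and Sodre [2]. We include a short derivation.

**Lemma 8.** *Let $\Gamma$ be the set of those $n$ that belong to the orbits of all sufficiently negative $m\equiv n\pmod d$. For $c\in\mathbf Z_d$, let $\Gamma_c$ be the part of $\Gamma$ in the class $c$. With probability one, each $\Gamma_c$ is unbounded in both directions, the successor of $n$ in $\Gamma_c$ is $n+N_n$, and every orbit in the class $c$ enters $\Gamma_c$.*

*Proof.* Consider the single-server loss system with unit interarrival times and service times $N_{c+dj}/d$, $j\in\mathbf Z$. These service times have a finite mean and greatest common divisor $1$. When started empty, this system accepts exactly the customers of an orbit. The implication (i)$\Rightarrow$(iii), already proved, shows that $\Gamma_c$ corresponds to the set of customers accepted by its stationary solution. The assertions follow from the backward and forward coupling in (iii). ∎

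Let $j_c(n)$ be the last point of $\Gamma_c$ less than $n$. For an $s$-element set $C\subset\mathbf Z_d$, let $W_n^C$ be the increasing arrangement of the numbers

$$
\bigl(\sigma_{j_c(n)}-(T_n-T_{j_c(n)})\bigr)^+,\qquad c\in C.
$$

Its release indices are the first points of the sets $\Gamma_c\cap[n,\infty)$, $c\in C$. They are distinct. So $\{W_n^C\}$ solves (1) and accepts exactly the customers of $\bigcup_{c\in C}\Gamma_c$. Moreover, $W_n^C$ is a function of the input with indices less than $n$.

Let $\pi_C$ be the distribution of $W_0^C$. Shifting the input shows that $W_n^C$ has distribution $\pi_{C-n}$. In particular, one step of the chain takes $\pi_C$ to $\pi_{C-1}$.

Let $X_C$ be the set of states $w$ whose release indices at time $0$ have, with probability one, the set of residues $C$. The sets $X_C$ are disjoint. Since $W_0^C$ is independent of $\{\tau_n\}_{n\ge0}$, Fubini's theorem gives $\pi_C(X_C)=1$. Thus the $\pi_C$ are mutually singular.

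**5.2. Every trajectory selects $s$ classes.**

**Lemma 9.** *With probability one, for every $w$ there is an $s$-element set $C$ such that $W_n^{0,w}=W_n^C$ for all large $n$.*

*Proof.* Label the servers, and let each customer take the available server with the least label. This does not affect $W_n$. We show by induction that server $i$ eventually accepts exactly the customers of some $\Gamma_{c_i}$, with $c_1,\ldots,c_i$ distinct.

Suppose this is so for the servers $1,\ldots,i-1$. Call their classes *used*, and put $\Gamma'=\bigcup_{l<i}\Gamma_{c_l}$. An unused class exists, since $i\le s<d$. From some time on, server $i$ always accepts the first customer outside $\Gamma'$ for which it is available.

If it accepts a customer in an unused class $c$, then it follows the orbit of that customer for ever. This orbit enters $\Gamma_c$, and the induction step is complete.

If it accepts a customer in a used class, then it follows the orbit until the orbit enters $\Gamma'$, at some $n'$. It next accepts the first customer $n''>n'$ outside $\Gamma'$. All of $n',\ldots,n''-1$ lie in $\Gamma'$, and hence in used classes. So the class of server $i$ moves forward around $\mathbf Z_d$ without jumping over an unused class. After fewer than $d$ such displacements it reaches an unused class.

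Thus, with $C=\{c_1,\ldots,c_s\}$, the two trajectories eventually accept the same customers. Hence they eventually coincide. ∎

**5.3. Proof of Theorem 2.** Let $W_0$ be independent of the input. Let $C^*$ be the random set given by Lemma 9, and put $p_C=\mathbf P\{C^*=C\}$. Uniformly in Borel sets $D$,

$$
\mathbf P\{W_n\in D\}=\sum_C\mathbf P\{C^*=C,\ W_n^C\in D\}+o(1).
$$

Fix $\varepsilon>0$. For large $M$, the event $\{C^*=C\}$ differs with probability at most $\varepsilon$ from an event determined by $W_0$ and the input with indices at most $M$.

The lags $n-j_c(n)$ are integer-valued functions of the input before $n$. So, outside an event of probability $\varepsilon$, they agree with functions of finitely many of its terms. Increasing $M$, we find that $W_n^C$ agrees, outside an event of probability $2\varepsilon$, with a function of the input with indices $n-M,\ldots,n-1$. One $M$ serves for all $n$, because up to a shift of the input there are only $d$ cases.

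For $n>2M$ the two approximations are independent. Therefore, uniformly in $D$,

$$
\mathbf P\{W_n\in D\}=\sum_Cp_C\,\pi_{C-n}(D)+o(1),
$$

which proves (i).

By (i), every stationary distribution is a mixture of the $\pi_C$. One step takes $\pi_C$ to $\pi_{C-1}$, and these distributions are mutually singular. This gives (ii).

The increments of the orbit of a fixed integer are i.i.d. copies of $N$. So each $\Gamma_c$ has asymptotic density $1/\mathbf EN$, and (iii) follows from Lemma 9. ∎

**5.4. End of the proof of Theorem 1.** It remains to show that (ii) and (v) fail when $d>s$.

Start from the empty state. The customers $0,\ldots,s-1$ are accepted. Their release indices lie in distinct classes and never meet afterwards. So $C^*=\{0,\ldots,s-1\}$ a.s. By Theorem 2, the distributions of $W_{nd}$ and $W_{nd+1}$ have the different limits $\pi_{C^*}$ and $\pi_{C^*-1}$. Hence (v) fails.

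Suppose there is a stationary solution. Let $C_n$ be the set of residues modulo $d$ of the numbers $j-n$, where $j$ runs over its release indices at time $n$. By Lemma 9,

$$
|C_n|=s\quad\text{and}\quad C_{n+1}=C_n-1
$$

for all large $n$. By stationarity, this holds a.s. for all $n$. Then $C_0$ is invariant under the shift of the input by $d$, which is ergodic. So $C_0$ is non-random, and $C_0=C_1=C_0-1$. This is impossible for $0<s<d$. Hence (ii) fails. ∎

*Proof of Corollary 1.* The existence statement follows from Lemma 1 and Theorems 1 and 2. For $d>s$, the extremal stationary distributions correspond to the rotation classes of $s$-element subsets of $\mathbf Z_d$, and Burnside's lemma gives their number. There is one class if $s=1$ or $s=d-1$. If $2\le s\le d-2$, then $\{1,\ldots,s\}$ and $\{1,\ldots,s-1,s+1\}$ lie in different classes.

The last assertion is Theorem 2(iii) for $d>s$. For $d\le s$ it follows from the coupling and the ergodic theorem applied to $\{W_n^*\}$. ∎

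## 6. Ergodicity of the queue with a finite waiting room

We now prove Theorem 3. Let $D_y$ be the set of states with $w_s\le y$, and let $P^n$ be the $n$-step transition kernel of $Z_n$. Number the services that start from time $0$ on in the order of their starts. Denote their starting times by $S_1\le S_2\le\cdots$ and their durations by $\sigma_1',\sigma_2',\ldots$. The durations are i.i.d. and independent of the arrivals.

A set $D$ is *small* if $P^n(z,\cdot)\ge\mu$ for all $z\in D$, for some $n$ and some non-zero measure $\mu$. We use three facts from [12, Chapters 9, 13 and 18].

- If a small set is reached a.s. from every state, then the chain is Harris recurrent.
- If a Harris recurrent chain is not positive, then $P^n(z,D)\to0$ for every $z$ and every small set $D$.
- An aperiodic positive Harris recurrent chain has a unique stationary distribution and converges to it in total variation from every state.

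**6.1. Returns to a bounded set.** The following estimate is of the same kind as the tightness bounds in [13].

**Lemma 10.** *There is $y_0$ such that $\liminf_n n^{-1}\sum_{j=1}^nP^j(z,D_{y_0})\ge1/2$ for every state $z$.*

*Proof.* Let $z=(w,q)$. If $j\le n$ and $Z_j\notin D_y$, then either $T_j\le w_s$, or $T_j\in[S_i,S_i+\sigma_i']$ for some $i\le n+K$ with $\sigma_i'>y$.

Given all the service times, the index of the first arrival at or after $S_i$ is a stopping time for the arrival sequence. So the conditional expected number of arrivals in $[S_i,S_i+\sigma_i']$ is at most $V(\sigma_i')$. Hence

$$
\sum_{j=1}^n\mathbf P\{Z_j\notin D_y\}\le V(w_s)+(n+K)\,\mathbf E\{V(\sigma);\ \sigma>y\}.
$$

By (3), the last expectation is less than $1/2$ for large $y$. ∎

**6.2. Bounded sets are small.**

**Lemma 11.** *Every set $D_y$ is small.*

*Proof.* Fix $t>0$ in the support of $F$. There is a set $H$ of positive Lebesgue measure on which $B$ dominates a positive multiple of Lebesgue measure. Choose $x_0>0$, $x_0\ne st$, such that every neighbourhood of $x_0$ meets $H$ in a set of positive measure.

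Let $\alpha_j$ be the arrival time of the customer who starts service at $S_j$. For customers who are waiting initially, put $\alpha_j=0$.

*The case $x_0<st$.* Choose $\varepsilon>0$ such that $x'=x_0+\varepsilon$ and $t'=t-\varepsilon$ satisfy $x'<st'$. Attach the service times to the customers, which does not change the law of the chain. Suppose that all of them are at most $x'$, and that all interarrival times are within $\varepsilon$ of $t$.

By the time $\max(y,S_j+x')$, the initial services and the first $j$ new services are over. Hence

$$
S_{j+s}\le\max(\alpha_{j+s},\,y,\,S_j+x').
$$

For $j>K+1+y/t'$, the waiting times $v_j=S_j-\alpha_j$ therefore satisfy $v_{j+s}\le(v_j+x'-st')^+$. Also $v_j\le y+Kx'$ for all $j$. So $v_j=0$ for all $j\ge j_0$, where $j_0$ does not depend on $z\in D_y$.

Successive admissions are at most $y+x'+t+\varepsilon$ apart, so $\alpha_{j_0}$ is bounded uniformly in $z$. Since $K\ge1$, a customer can be lost only while the last admitted customer is waiting. Thus, from a non-random time on, every customer starts service on arrival.

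For large $n$, the state $Z_n$ is then the same function of the input for all $z\in D_y$. Only finitely many of our restrictions affect $Z_n$, and they hold with a probability bounded away from zero. So $D_y$ is small.

*The case $x_0>st$.* Here we steer the starts of service towards an equally spaced schedule.

*Step 1: constants.* Take $\eta>0$ with $x_0/s>t+20\eta$, and put $H'=H\cap(x_0-\eta,x_0+\eta)$. The convolution of the indicator of $H'$ with itself is continuous and not identically zero. So it is bounded away from zero on some interval $[\xi-\zeta,\xi+\zeta]$.

Choose two points $x-\gamma<x+\gamma$ of the support of $B$ in $(x_0-\eta,x_0+\eta)$, with $\gamma\le\zeta/6$. Then $\gamma<\eta$ and $\Delta\equiv x/s>t+19\eta$. The schedule is

$$
c_j=c+j\Delta,
$$

where $c\in[y,y+t)$ will be fixed in Step 4, together with an integer $n$. We require the first $n$ interarrival times to be within $\gamma/n$ of $t$. They are then at most $t''\equiv t+\eta$, and $|T_j-jt|\le\gamma$ for $j\le n$. All the starts considered below occur before $T_n$.

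*Step 2: steering.* Put $g_j=w_j$ for $j\le s$, and $g_{j+s}=S_j+\sigma_j'$. Let $f_j$ be the $j$th smallest of $g_1,\ldots,g_{j+s-1}$. This is the time at which a server becomes available for the $j$th start, so $S_j=\max(f_j,\alpha_j)$.

Just after the $(j-1)$th start, either a customer is waiting or the next arrival is admitted, because $K\ge1$. Hence $\alpha_j\le S_{j-1}+t''$, where $S_0=0$. We obtain

$$
f_j\le S_j\le\max(f_j,\,S_{j-1}+t''),\qquad
\min_{j\le i<j+s}g_i\le f_j\le\max_{i\le j}g_i.\tag{8}
$$

Let $J$ be a large integer. For $j\le J$, require $\sigma_j'$ to be within $\gamma/2$ of $x+\gamma$ if $S_j<c_j$, and within $\gamma/2$ of $x-\gamma$ otherwise. The conditional probability of each requirement is bounded away from zero. Put

$$
\varepsilon_j=\max\bigl(2\gamma,\ y+t+x-(\lceil j/s\rceil-1)\gamma/2\bigr).
$$

We claim that

$$
-\varepsilon_j\le g_j-c_j\le2\gamma\quad(j\le J+s),\qquad
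-\varepsilon_j\le S_j-c_j\le2\gamma\quad(j\le J).\tag{9}
$$

The bounds on $g_1,\ldots,g_s$ hold because $0\le w_j\le y$. Given the bounds on $g_1,\ldots,g_{j+s-1}$ and on $S_{j-1}$, those on $S_j$ follow from (8). Here we use that $\Delta>t''$ and that $c_i-\varepsilon_i$ increases in $i$. Finally,

$$
g_{j+s}-c_{j+s}=(S_j-c_j)+(\sigma_j'-x).
$$

The last term lies in $[\gamma/2,3\gamma/2]$ if $S_j<c_j$, and in $[-3\gamma/2,-\gamma/2]$ otherwise. This gives the bounds on $g_{j+s}$, and (9) follows by induction.

In particular, there is $J_0$, independent of $z$ and $c$, such that the errors in (9) are at most $2\gamma$ in absolute value for $j\ge J_0$. We take $J>J_0$.

*Step 3: the last $2s$ services.* For $J<j\le J+2s$, require $\sigma_j'\in H'$, so that $|\sigma_j'-x|<2\eta$. We have $\Delta-12\eta>t+7\eta$. By induction on $j$ and (8), it follows that $S_j=f_j=g_j$ in this range, and that $|g_j-c_j|\le6\eta$ for $J<j\le J+3s$. Consequently,

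$$
g_{J+2s+i}=g_{J+i}+\sigma'_{J+i}+\sigma'_{J+s+i},\qquad i=1,\ldots,s.\tag{10}
$$

Between $S_{J_0}$ and $S_{J+2s}$, consecutive starts are more than $t+7\eta$ apart, while consecutive arrivals are at most $t+\eta$ apart. If no customer were lost in this period, the number waiting would grow linearly in $J-J_0$. Fix $J$ so large that a loss must occur, and so that the waiting room becomes full. After that, each start frees one waiting place, and an arrival refills it before the next start.

*Step 4: minorization.* Choose $c\in[y,y+t)$ and $n$ so that $c_{J+2s}+8\eta=(n-1)t$. Then

$$
S_{J+2s}<T_{n-1}<T_n<g_{J+2s+1}.
$$

Hence $Q_n=K$ and $W_{ni}=g_{J+2s+i}-T_n$ for $i=1,\ldots,s$.

Condition on the interarrival times and on $\sigma_1',\ldots,\sigma_J'$, subject to our requirements. This fixes the numbers $g_{J+i}-T_n$, and each is within $3\gamma\le\zeta/2$ of $c_{J+i}-nt$. On the event of Step 3, the $s$ sums $\sigma'_{J+i}+\sigma'_{J+s+i}$ have a joint distribution which dominates a positive multiple of Lebesgue measure on $[\xi-\zeta,\xi+\zeta]^s$.

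By (10), $P^n(z,\cdot)$ therefore dominates a positive multiple of Lebesgue measure on the set

$$
\bigl\{(w,K):\ |w_i-(c_{J+i}-nt+\xi)|\le\zeta/2,\ i=1,\ldots,s\bigr\}.
$$

Neither this set nor the multiple depends on $z\in D_y$. ∎

**6.3. Proof of Theorem 3.** By Lemma 10, the set $D_{y_0}$ is reached from every state with probability at least $1/2$. By Lévy's zero–one law, it is then reached a.s. It is small by Lemma 11, so the chain is Harris recurrent. Lemma 10 also shows that the chain is positive.

If the chain were periodic, two states in different cyclic classes would have mutually singular $n$-step distributions for all $n$. But any two states belong to one small set $D_y$. So the chain is aperiodic, and the theorem follows. ∎

## 7. Comments on the assumptions

Theorems 1 and 2 cover all distributions of positive interarrival and service times. They do not cover batch arrivals, that is, an atom of $F$ at zero.

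Theorem 3 gives only a sufficient condition, and its assumption on $B$ cannot simply be dropped. Let $s=2$, $K\ge1$, $\tau\le1$ and $\sigma\equiv4$. Start with a full waiting room and residual times $1$ and $1+\theta$, where $1<\theta\le2$. There is an arrival between any two departures, so no server is ever idle. The two residual times always differ by $\theta$ or $4-\theta$, and the initial state is never forgotten. We do not know whether the stationary distribution is unique for every non-arithmetic $B$ with a finite mean when $K\ge1$.
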